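\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Uc}{\mathcal U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CZ}{\mathrm{CZ}}

\title{Classes of Clifford gates in arbitrary dimension}
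\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sets of Clifford gates over a finite abelian group that are closed under composition, tensor products, swaps and the use of restored ancillas. This covers qudits of every dimension. Such a classification was known for qubits, where Grier and Schaeffer found $57$ classes. In general there are finitely many classes, each described by a ring with involution and a finite groupoid attached to a single site; for qutrits there are $257$. For qudits of any dimension, every class is generated by its gates on six sites, and this bound is optimal.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Clifford gates}

Throughout, $A$ is a nontrivial finite abelian group of exponent $d$, and $\T$ is the unit circle. A \emph{site} is a copy of the Hilbert space $\C[A]$. It is a \emph{qudit} of dimension $d$ if $A=\Z/d$. Noncyclic groups describe, for example, Galois qudits and blocks of several qubits.

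The \emph{Pauli group} of a site is generated by $\T$, the translations by elements of $A$, and the multiplications by characters of $A$. Its quotient by $\T$ is $V=A\times\widehat A$, which we write additively. On $n$ sites the quotient is $V^n$, and commutators define a nondegenerate alternating pairing $V^n\times V^n\to\T$. For a subgroup $W\le V^n$, we denote by $P(W)$ its preimage in the Pauli group. All homomorphisms between such groups are required to be the identity on $\T$.

The ring $E=\End(V)$ carries the involution $a\mapsto a^*$ given by the adjoint for the pairing. For a qudit,
\[E=M_2(\Z/d),\qquad a^*=\tr(a)-a,\qquad a^*a=\det a.\]
A \emph{Clifford gate} on $n$ sites is a unitary operator normalizing $P(V^n)$, taken modulo $\T$. Its action on $V^n$ is a matrix $g\in M_n(E)$ with $g^*g=1$, called its \emph{tableau}. Here $(g^*)_{ij}=(g_{ji})^*$.

\subsubsection{Gate classes}

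Given some Clifford gates, one would like to know which other gates can be built from them. We use the model of Grier and Schaeffer \cite{GS22}.

\begin{definition}\label{def:class}
A \emph{class} is a set $\Cc$ of Clifford gates that contains the identity gates and the swap of two sites, and is closed under composition, tensor products and the following \emph{ancilla rule}: if $U\in\Cc$ and there is a unit vector $\psi$ on some of the sites such that
\[U(\phi\otimes\psi)=U'\phi\otimes\psi\quad\text{for all }\phi,\]
then $U'\in\Cc$.
\end{definition}

The gates that can be built from a given set form the smallest class containing it. For qubits, all classes are known.

\begin{theorem}[{Grier--Schaeffer, \cite[Theorem 1]{GS22}}]\label{thm:GS}
For $A=\Z/2$ there are exactly $57$ classes, of which $30$ are generated by one-qubit gates.
\end{theorem}

To our knowledge, the classes have not been determined for any other $A$.

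\subsection{Classes over an arbitrary group}

We will describe a class by three pieces of data, all of which concern a single site.

\subsubsection{Frames and columns}

A \emph{frame} is a family $F=(f_s)$ of nonzero idempotents of $E$ such that $f_s^*=f_s$, $f_sf_t=0$ for $s\ne t$, and $\sum_s f_s=1$. The indices $s$ are called \emph{types}. The group $V$ is the orthogonal sum of the $V_s=f_sV$, and accordingly each site is a tensor product of subsystems, one of each type. We call these subsystems \emph{slots}. We put $E_{ts}=f_tEf_s=\Hom(V_s,V_t)$, and say that $a\in E_{ts}$ is \emph{invertible} if it is a bijection $V_s\to V_t$. For the \emph{trivial frame} $(1)$, slots are just sites.

A \emph{column} of type $s$ is a homomorphism $\gamma:P(V_s)\to P(V^n)$. The induced map $c:V_s\to V^n$ has a component $c_\tau\in E_{ts}$ for each slot $\tau$, where $t$ is the type of $\tau$. These are the \emph{entries} of $\gamma$, and they satisfy
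\begin{equation}\label{eq:norm}
c^*c=\sum_\tau c_\tau^*c_\tau=f_s.
\end{equation}
A slot $\sigma$ of type $s$ gives a column $\iota_\sigma$, the inclusion of its Pauli group. Clifford gates act on columns by $(U\cdot\gamma)(z)=U\gamma(z)U^{-1}$, and the \emph{columns of $U$} are the $U\cdot\iota_\sigma$. They record the tableau of $U$ together with the phases.

\subsubsection{Levels and leading terms}

A \emph{level} for $F$ is a subring $I\subset E$, not necessarily unital, such that $I^*=I$, $f_sI\subset I$ for all $s$, and every type $s$ is of one of two kinds:
\begin{itemize}
\item \emph{mixing}: $f_s\in I$;
\item \emph{rigid}: every element of $f_sIf_s$ is nilpotent.
\end{itemize}
We write $I^2$ for the additive span of the products $ww'$ and $N(I)$ for that of the elements $w^*w$, where $w,w'\in I$. We put $W_s=\{v\in V_s: Iv=0\}$, and say that $a\in E$ \emph{preserves} $I$ if $aI+Ia\subset I$.

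Let $\Dc(I)$ be the finite groupoid (see Lemma \ref{lem:groupoid}) whose objects are the rigid types, and whose morphisms $s\to t$ are the pairs $(a,\alpha)$ such that
\begin{itemize}
\item $a\in E_{ts}$ is invertible, preserves $I$, and satisfies $f_s-a^*a\in N(I)$;
\item $\alpha:P(W_s)\to P(W_t)$ is an isomorphism inducing $a$ on $W_s$.
\end{itemize}
A subgroupoid $H\subset\Dc(I)$ is \emph{admissible} if it contains $(f_s+u,\id)$ for every rigid $s$ and every $u\in f_sI^2f_s$.

A column $\gamma$ of rigid type $s$ has \emph{leading term} $(a,\alpha)\in\Dc(I)$ at the slot $\tau$ if its entry at $\tau$ is $a$, all its other entries lie in $I$, and $\gamma=\iota_\tau\circ\alpha$ on $P(W_s)$.

\begin{definition}\label{def:CIH}
An \emph{$(I,H)$-column} is a column of mixing type with all entries in $I$, or a column of rigid type with a leading term in $H$. We denote by $\Cc_F(I,H)$ the set of Clifford gates whose columns are all $(I,H)$-columns.
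\end{definition}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $A$ be any nontrivial finite abelian group. The classes of Clifford gates over $A$ are exactly the sets $\Cc_F(I,H)$, where $F$ is a frame, $I$ is a level for $F$, and $H\subset\Dc(I)$ is admissible. For a given $F$, distinct pairs $(I,H)$ give distinct classes.
\end{theorem}

\begin{corollary}\label{cor:finite}
For each $A$ there are finitely many classes. For fixed $A$, one can decide in linear time whether given Clifford gates generate another one, each gate being specified by its action on generators of the Pauli group.
\end{corollary}

\subsubsection{Qudits}

For $A=\Z/d$, the trivial frame gives two families of classes:
\begin{itemize}
\item $\Uc(R)$, for $R$ a unital subring of $M_2(\Z/d)$. It consists of the gates whose tableau has all its entries in $R$.
\item $\Mc(I,H)$, for $I=I^*$ a subring of nilpotent matrices and $H$ an admissible subgroup of the group $\Dc(I)$. It consists of the gates whose tableau is monomial modulo $I$, with leading terms in $H$.
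\end{itemize}
If $d=d_1\cdots d_k$ with pairwise coprime factors, a qudit is a tensor product of qudits of dimensions $d_j$. The \emph{product} of classes $\Cc_j$ over $\Z/d_j$ is the set of gates $U_1\otimes\dots\otimes U_k$ with $U_j\in\Cc_j$.

\begin{theorem}\label{thm:qudits}
Let $A=\Z/d$.
\begin{enumerate}
\item\label{q:product} Every class is, in a unique way up to order, the product of classes $\Cc_j$ over a factorization of $d$ into pairwise coprime integers $d_j>1$, where each $\Cc_j$ is either $\Mc(I,H)$, or $\Uc(R)$ with $d_j$ a prime power.
\item\label{q:six} Every class is generated by its gates on at most six sites. If $8\mid d$, some class is not generated by its gates on at most five sites.
\item\label{q:univ} Let $d$ be a power of a prime $p$. A set of Clifford gates generates all Clifford gates if and only if the entries of their tableaux generate $M_2(\F_p)$ as a unital ring after reduction modulo $p$, and one of these tableaux has a column with two entries that are nonzero modulo $p$.
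\end{enumerate}
\end{theorem}

In prime dimension $p$, let $\Cl_1$ be the group of one-site Clifford gates. For a line $L\subset V$, let $\CZ_L$ be the controlled phase gate $|x,y\rangle\mapsto e^{2\pi ixy/p}|x,y\rangle$ conjugated by $U\otimes U$, where $U\in\Cl_1$ carries $\widehat A$ to $L$.

\begin{corollary}\label{cor:prime}
For $A=\Z/p$, the classes are the following, without repetition:
\begin{enumerate}
\item the class generated by $K$, for each subgroup $K\le\Cl_1$;
\item the class generated by $K$ and $\CZ_L$, for each line $L\subset V$ and each subgroup $K\le\Cl_1$ that stabilizes $L$ and contains the Pauli gates of $L$;
\item $\Uc(R)$, for each of the $p^2+2p+4$ unital subrings $R$ of $M_2(\F_p)$.
\end{enumerate}
This gives $30+15+12=57$ classes for $p=2$ and $182+56+19=257$ classes for $p=3$.
\end{corollary}

\begin{remark}
We do not use Theorem \ref{thm:GS}, so the case $p=2$ is an independent check of the count. For noncyclic $A$ we make no claim that the frame is unique: the class of all Clifford gates is obtained from every frame.
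\end{remark}

\section{Existing results and examples}

\subsection{The results of Grier and Schaeffer}

The model of Definition \ref{def:class} is a quantum version of the one in which Aaronson, Grier and Schaeffer \cite{AGS17} classified reversible gates on bits. Partial results for reversible gates on larger alphabets are in \cite{Gu16,BKS16}.

Besides Theorem \ref{thm:GS}, the paper \cite{GS22} shows that every qubit class has a generator on at most four qubits and can be recognized in linear time. It separates the classes by conditions on the $2\times2$ blocks of the tableau and on the phases. These conditions are the qubit cases of $\Uc(R)$ and $\Mc(I,H)$, and Definition \ref{def:CIH} generalizes them.

\subsection{Generators and transversal gates}

Generators of the full Clifford group are known for qudits of any dimension \cite{HDD05}, and for arbitrary $A$ by \cite{MHDT24}, following \cite{BV14}. These results do not describe what a smaller set of gates generates.

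Unitary groups over subalgebras of $M_2(\F_p)$ also occur as groups of transversal gates of stabilizer codes, see Rains \cite{Rai99} and Dasu--Burton \cite{DB25}. There the algebra is attached to a code, whereas we must recover it from an arbitrary set of gates.

\subsection{Phenomena absent for qubits}

Three examples explain the shape of Definition \ref{def:CIH}.

For $d=27$, consider the gate $|x\rangle\mapsto|Ox\rangle$ with $O=\frac15\left(\begin{smallmatrix}4&-3\\3&4\end{smallmatrix}\right)$. Since $O$ is orthogonal, the tableau has the scalar entries $O_{ij}$. It is monomial modulo $I=3\Z/27$, but the entry $a=4/5$ has $a^*a\neq1$, so it is not the tableau of a one-site gate. This is why $I^2$ and $N(I)$ appear.

For $d=6$, a class may or may not contain the gate that swaps the qubit parts of two sites and leaves their qutrit parts in place. The frame records this.

For $A=(\Z/2)^2$, the permutations of the $2n$ qubits on $n$ sites form a class. It has two types, which some gates exchange, so $H$ is a groupoid rather than a group.

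\section{Strategy and structure theorem for columns}

We identify a gate $U$ with $U\otimes 1$, which is harmless by the ancilla rule. Unused sites are thus always available. Since there are finitely many Clifford gates on $n$ sites, a class is then a group.

We use two standard facts about a subgroup $W\le V^m$.
\begin{enumerate}
\item[(P1)] Every homomorphism $W\to V^n$ that preserves the pairing lifts to a homomorphism $P(W)\to P(V^n)$, and the lifts differ by the characters of $W$.
\item[(P2)] If the pairing is nondegenerate on $W$, then $P(W)$ spans a full matrix algebra of dimension $|W|$, and every homomorphism $P(W)\to P(V^n)$ extends linearly to it. In particular, every automorphism of $P(V^n)$ is induced by a unique Clifford gate.
\end{enumerate}
For (P1), decompose $W$ into cyclic groups, and lift each generator and its image to operators killed by the order of that generator. For (P2), lifts of the elements of $W$ form a basis of a self-adjoint algebra with trivial centre.

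\subsection{Reduction from gates to columns}

Fix a frame, and write $e_\sigma:V_s\to V^n$ for the map induced by $\iota_\sigma$. Let $\gamma$ be a column of type $s$ with entries $c$, and let $\sigma$ be a slot of type $s$ with $c_\sigma=0$. By (P2), $\iota_\sigma$ and $\gamma$ embed a matrix algebra in two commuting ways. The usual swap of these two copies is the \emph{exchange gate}
\begin{equation}\label{eq:exchange}
X(\sigma,\gamma)=|V_s|^{-1/2}\sum_{v\in V_s}\iota_\sigma(z_v)^{-1}\gamma(z_v),
\end{equation}
where $z_v\in P(V_s)$ is any lift of $v$. Conjugation by it exchanges $\iota_\sigma(z)$ and $\gamma(z)$, and fixes every operator that commutes with both images. Now $V^n$ is the orthogonal sum of $e_\sigma V_s$, $cV_s$ and a complement. Hence $X(\sigma,\gamma)$ is a Clifford gate, with tableau
\begin{equation}\label{eq:tableau}
1-(e_\sigma-c)(e_\sigma-c)^*.
\end{equation}
In particular, $(\sigma\ \tau)=X(\sigma,\iota_\tau)$ is the transposition of two slots of the same type.

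A frame is \emph{adapted} to a class $\Cc$ if $\Cc$ contains all these transpositions. The trivial frame is always adapted, so there is a \emph{maximal} adapted frame, that is, one with no adapted proper refinement. Given an adapted frame, we denote by $\Omega$ the set of columns of the gates of $\Cc$. It is stable under $\Cc$.

\begin{lemma}\label{lem:reduction}
Let $F$ be adapted to $\Cc$.
\begin{enumerate}
\item An exchange gate $X(\sigma,\gamma)$ lies in $\Cc$ if and only if $\gamma\in\Omega$.
\item A Clifford gate lies in $\Cc$ if and only if all its columns lie in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One implication follows from $\gamma=X(\sigma,\gamma)\cdot\iota_\sigma$. Conversely, let $\gamma=U\cdot\iota_\tau$ with $U\in\Cc$, and let $\sigma'$ be a slot of the same type on an unused site. Then $X(\sigma',\gamma)=U(\sigma'\ \tau)U^{-1}$ lies in $\Cc$, and its conjugate by $(\sigma\ \sigma')$ is $X(\sigma,\gamma)$.

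(2) Let $U$ act on the first $n$ sites, with columns in $\Omega$. For a slot $\sigma$ of these sites, let $\sigma'$ be its translate by $n$ sites, and put $\Sigma=\prod_\sigma(\sigma'\ \sigma)$. By (1), $\Cc$ contains $U\Sigma U^{-1}=\prod_\sigma X(\sigma',U\cdot\iota_\sigma)$. It therefore contains $U\Sigma U^{-1}\Sigma=U\otimes U^{-1}$. The ancilla rule, with an eigenvector of $U^{-1}$, gives $U\in\Cc$. The converse is the definition of $\Omega$.
\end{proof}

\begin{notation}
Since $\Omega$ is stable under permutations of slots of the same type, we often give the entries of a column as a list, without naming the slots and omitting zeros at will. Each term of a list belongs to some $E_{ts}$, with $s$ fixed. For a list $x=(x_k)$, we put $x^*x=\sum_kx_k^*x_k$ and $\ker x=V_s\cap\bigcap_k\ker x_k$. We call $x$ \emph{isotropic} if $x^*x=0$. We write $x^{(m)}$ for $m$ copies of $x$. As $dE=0$, the list $x^{(d)}$ is always isotropic.
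\end{notation}

\subsection{Structure theorem for columns}

By Lemma \ref{lem:reduction}, it suffices to determine $\Omega$. The following theorem produces the level.

\begin{theorem}\label{thm:structure}
Let $F$ be a maximal frame adapted to a class $\Cc$. Put
\[I_{ts}=\{w\in E_{ts}:\text{some column of $\Omega$ has entries }(f_s,w^{(d)})\}.\]
Then each $I_{ts}$ is an additive group, and $I=\bigoplus_{s,t}I_{ts}$ has the following properties.
\begin{enumerate}
\item\label{s:level} $I$ is a level for $F$, and it is preserved by every entry of a column of $\Omega$.
\item\label{s:shape} A column of $\Omega$ of mixing type has all its entries in $I$. One of rigid type has exactly one entry outside $I$, which is invertible and lies in a slot of rigid type.
\item\label{s:iso} For every isotropic list $x$ of elements of $\bigcup_tI_{ts}$, some column of $\Omega$ has entries $(f_s,x)$.
\end{enumerate}
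\end{theorem}

We will see in Lemma \ref{lem:deletion} that the ancilla rule removes any isotropic list from a column. Together with \eqref{s:iso}, this lets us change the entries in $I$ freely, subject to \eqref{eq:norm}. Only the leading term then matters, which gives Theorem \ref{thm:main}.

\subsection{Comparison with the method for qubits}

Grier and Schaeffer first list the classes, and then show that a gate violating an invariant yields a small generator that also violates it. Their ``universal construction'', a circuit made from the gate and swaps, is the model for Lemma \ref{lem:extraction}. For general $A$ we cannot go through the subrings of $E$ one at a time, so we construct the ring from the class and never reduce to small gates.

The commutator in Lemma \ref{lem:reduction} is that of Whitehead's lemma. The use of a level ideal is borrowed from the description of normal subgroups of stable linear groups \cite{Bas64}.

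\section{Operations on columns}

In this section, $F$ is any frame adapted to $\Cc$, and $M$ is the set of all entries of columns of $\Omega$.

\subsection{Substitution and extraction}

\begin{lemma}[Substitution]\label{lem:substitution}
Let $\gamma\in\Omega$ have entries $(a,y)$, with $a\in E_{ts}$ at the slot $\tau$. Let $\delta\in\Omega$ have type $t$ and entries $(b_k)$, placed in slots other than those of $a$ and $y$. Then $X(\tau,\delta)\cdot\gamma$ lies in $\Omega$ and has entries $((b_ka),y)$.

The set $M$ is closed under products, adjoints and inverses of invertible elements.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lem:reduction} and \eqref{eq:tableau}. It shows that $M$ is closed under products. If $U$ has tableau $g$, then $U^{-1}$ has tableau $g^*$, so $M^*=M$. If $a\in E_{ts}$ is invertible, then $(a^*a)^m=f_s$ for some $m\ge2$, and
\begin{equation}\label{eq:inverse}
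a^{-1}=(a^*a)^{m-1}a^*.
\end{equation}
This gives the last assertion.
\end{proof}

We say that $X(\tau,\delta)\cdot\gamma$ is obtained by \emph{substituting} $\delta$ into the entry $a$.

\begin{lemma}[Extraction]\label{lem:extraction}
If $a\in M\cap E_{ts}$, then some column of $\Omega$ has entries $(f_s-a^*a,a,y)$, for some list $y$.
\end{lemma}
\begin{proof}
Let $a$ be the entry of $U\cdot\iota_\sigma$ at $\tau$, where $U\in\Cc$ has tableau $g$. Let $\tau'$ be a slot of type $t$ on an unused site. The column $U^{-1}(\tau\ \tau')U\cdot\iota_\sigma$ induces the map $e_\sigma-g^*e_\tau a+e_{\tau'}a$. Its entries at $\sigma$ and $\tau'$ are $f_s-a^*a$ and $a$.
\end{proof}

\subsection{Deletion of isotropic entries}

\begin{lemma}[Deletion]\label{lem:deletion}
Let $\gamma\in\Omega$ have entries $(c,x)$, with $x$ isotropic. There exist columns with entries $c$, in the same slots, that agree with $\gamma$ on $P(\ker x)$. All such columns lie in $\Omega$.
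\end{lemma}
\begin{proof}
After permuting slots, we may assume that $c$ and $x$ occupy disjoint sets of sites. Let $s$ be the type of $\gamma$. Since $c^*c=f_s$, there is a column $\gamma'$ with entries $c$ by (P1). For any such $\gamma'$, put
\[\eta(v)=\gamma'(z_v)^{-1}\gamma(z_v)\qquad(v\in V_s).\]
This Pauli operator lies over $xv$. It thus acts only on the sites of $x$ and commutes with the image of $\gamma'$, so $\eta$ is a representation of $V_s$ on these sites. On $\ker x$ it is scalar. Multiplying $\gamma'$ by a character of $V_s$ that extends $\eta|_{\ker x}$, we obtain the first assertion.

Now let $\gamma'$ be any column as in the statement. Then $\eta(v)=1$ for $v\in\ker x$, while for other $v$ it is a nonscalar Pauli operator and has trace zero. Hence $\sum_v\tr\eta(v)\ne0$, and $\eta$ fixes a unit vector $\psi$. Let $\sigma$ be a slot of type $s$ on an unused site. By \eqref{eq:exchange},
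\[X(\sigma,\gamma)(\phi\otimes\psi)=X(\sigma,\gamma')\phi\otimes\psi\]
for every vector $\phi$ on the sites not occupied by $x$. By Lemma \ref{lem:reduction} and the ancilla rule, $\gamma'\in\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:structure}}

\subsection{The sets $\Cc_F(I,H)$ are distinct classes}

Let $I$ be a level for a frame $F$.

\begin{lemma}\label{lem:groupoid}\leavevmode
\begin{enumerate}
\item Let $a\in E_{ts}$ be invertible and preserve $I$. Then $a^*$ and $a^{-1}$ preserve $I$, and $aW_s=W_t$. If $s$ is rigid, then $a\notin I$.
\item $\Dc(I)$ is a finite groupoid, and it contains $(f_s+u,\id)$ for $s$ rigid and $u\in f_sI^2f_s$.
\item Let $(a,\alpha):s\to t$ lie in $\Dc(I)$. There is a list $y$ in $I$ with $a^*a+y^*y=f_s$. For every such $y$, there is a column with entries $(a,y)$ and leading term $(a,\alpha)$.
\end{enumerate}
\end{lemma}
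\begin{proof}
(1) The element $a^*$ preserves $I$ because $I^*=I$, and then so does $a^{-1}$ by \eqref{eq:inverse}. This gives $aW_s=W_t$. If $a\in I$, then $f_s=a^{-1}a\in I$.

(2) Finiteness follows from (P1). If $a$ preserves $I$, then $a^*N(I)a\subset N(I)$. Closure under composition and inverses thus follows from
\[f_s-(ba)^*ba=(f_s-a^*a)+a^*(f_t-b^*b)a,\qquad f_t-(a^{-1})^*a^{-1}=-(a^{-1})^*(f_s-a^*a)a^{-1}.\]
Since $u$ is nilpotent, $f_s+u$ is invertible. It preserves $I$ and is the identity on $W_s$. Expanding $(w+w')^*(w+w')$ shows that $N(I)$ contains $w^*w'+w'^*w$ for $w,w'\in I$. Hence it contains $u+u^*$, and therefore $f_s-(f_s+u)^*(f_s+u)$.

(3) As $N(I)$ is a finite group, we can write $f_s-a^*a=\sum_kw_k^*w_k$ with $w_k\in I$, and take for $y$ the list of all $f_rw_kf_s$. Given any $y$ as in the statement, (P1) provides a column with entries $(a,y)$. If $\tau$ is the slot of $a$, this column differs from $\iota_\tau\circ\alpha$ on $P(W_s)$ by a character of $W_s$. We extend that character to $V_s$ and divide by it.
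\end{proof}

By (1), a column has at most one leading term. Now let $H\subset\Dc(I)$ be admissible.

\begin{proposition}\label{prop:isclass}
The set $\Cc_F(I,H)$ is a class, and $F$ is adapted to it.
\end{proposition}
\begin{proof}
Each $\iota_\sigma$ is an $(I,H)$-column. Hence the set contains the permutations of slots of the same type, and it contains $U\otimes1$ if and only if it contains $U$. It remains to check composition and the ancilla rule.

Let $U\in\Cc_F(I,H)$ have tableau $g=(g_{\rho\tau})$, indexed by slots, and let $\gamma$ be an $(I,H)$-column with entries $c$. We claim that $U\cdot\gamma$ is an $(I,H)$-column. All $g_{\rho\tau}$ preserve $I$, which settles the mixing case. Otherwise, let $(a,\alpha)$ be the leading term of $\gamma$, at $\tau$, and let $(b,\beta)$ be that of $U\cdot\iota_\tau$, at $\rho$.

If $b'=g_{\rho\tau'}\notin I$ for some $\tau'\ne\tau$, then $0=(g^*g)_{\tau\tau'}\equiv b^*b'\pmod I$. Multiplying by $(b^*)^{-1}$ gives $b'\in I$, a contradiction. So $b$ is the only entry of row $\rho$ outside $I$. Hence $(gc)_\rho=ba+u$ with $u\in I^2$, and the other entries of $gc$ lie in $I$. The leading term of $U\cdot\gamma$ is
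\[(ba+u,\beta\alpha)=(b,\beta)\,(a,\alpha)\,(f_s+(ba)^{-1}u,\id)\in H,\]
where $s$ is the type of $\gamma$. This proves the claim, and with it closure under composition.

Next, suppose that $U(\phi\otimes\psi)=U'\phi\otimes\psi$ for all $\phi$. For a Pauli operator $z$ on the sites of $\phi$, write $U(z\otimes1)U^{-1}=z'\otimes z''$. Applying this to $U(\phi\otimes\psi)$ gives
\[U'z\phi\otimes\psi=z'U'\phi\otimes z''\psi.\]
Thus $z''\psi=\lambda\psi$ and $U'zU'^{-1}=\lambda z'$ for some $\lambda\in\T$. So $U'$ is a Clifford gate, its tableau is a corner of $g$, and it acts on $z$ as $U$ does whenever $z''$ is scalar. A column of $U'$ of mixing type therefore has its entries in $I$. By \eqref{eq:norm}, one of rigid type cannot have all its entries in $I$. It thus retains the leading entry of the corresponding column of $U$, and has the same leading term.
\end{proof}

\begin{proposition}\label{prop:realize}
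If $\gamma$ is an $(I,H)$-column, then $X(\sigma,\gamma)\in\Cc_F(I,H)$. The class $\Cc_F(I,H)$ and the frame $F$ determine $I$ and $H$.
\end{proposition}
\begin{proof}
Let $\gamma$ have type $s$ and entries $c$. The column of $X=X(\sigma,\gamma)$ at $\sigma$ is $\gamma$. By \eqref{eq:tableau}, its column at another slot $\rho$, of type $r$, induces the map $e_\rho+(e_\sigma-c)c_\rho^*$.

Suppose that $c_\rho\in I$. Then all entries of this column lie in $I$, except perhaps $f_r-c_\rho c_\rho^*$ at $\rho$. If $r$ is mixing, that entry also lies in $I$. If $r$ is rigid, then $c_\rho^*W_r=0$, so $\iota_\rho(P(W_r))$ commutes with the image of $\gamma$, and hence with $X$. The leading term is then $(f_r-c_\rho c_\rho^*,\id)\in H$.

Otherwise $\gamma$ has its leading term $(a,\alpha)$ at $\rho$. The entry at $\sigma$ is $a^*$, the entry at $\rho$ is $f_r-aa^*=a(f_s-a^*a)a^{-1}\in I$, and the others lie in $Ia^*\subset I$. Since $X\cdot\gamma=\iota_\sigma$, the leading term is $(a^*,\alpha^{-1})=(a^*a,\id)(a,\alpha)^{-1}$. It lies in $H$ because $N(I)\subset I^2$.

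The columns of the gates of $\Cc_F(I,H)$ are therefore exactly the $(I,H)$-columns. As $d\ge2$, an element $w\in E_{ts}$ lies in $I$ if and only if one of them has entries $(f_s,w^{(d)})$. By Lemma \ref{lem:groupoid}(3), $H$ is the set of their leading terms.
\end{proof}

\subsection{Every class occurs}

Let $\Cc$ be a class, $F$ a maximal adapted frame, and $I$ the level given by Theorem \ref{thm:structure}.

\begin{lemma}[Replacement]\label{lem:replacement}
Let $\gamma$ and $\gamma'$ be columns of type $s$ with entries $(c,y)$ and $(c,y')$. Assume that the possibly empty list $c$ occupies the same slots in both, that $y$ and $y'$ are lists in $I$, and that $\gamma=\gamma'$ on $P(W_s)$. If $\gamma\in\Omega$, then $\gamma'\in\Omega$.
\end{lemma}
\begin{proof}
Moving $y$ to unused slots does not change $\gamma$ on $P(W_s)$, so we may assume that $y$ and $y'$ occupy different slots. Let $w$ be the list of all elements of $\bigcup_tI_{ts}$, so that $\ker w=W_s$. By \eqref{eq:norm} we have $y^*y=y'^*y'$. Hence the list
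\[x=(y',y^{(d-1)},w^{(d)})\]
is isotropic, and Theorem \ref{thm:structure}\eqref{s:iso} gives $\delta\in\Omega$ with entries $(f_s,x)$. We place $y'$ as in $\gamma'$, and the other entries in unused slots. Let $\sigma$ be the slot of $f_s$.

We may assume that $\delta=\iota_\sigma$ on $P(W_s)$. Indeed, deleting $x$ gives a column $\chi\iota_\sigma\in\Omega$, with $\chi$ a character of $V_s$, that agrees with $\delta$ on $P(W_s)$. This column is $Z\cdot\iota_\sigma$ for a Pauli gate $Z$ on the slot $\sigma$. By Lemma \ref{lem:reduction}, $Z\in\Cc$, and we replace $\delta$ by $Z^{-1}\cdot\delta$.

Substituting $\gamma$ into the entry $f_s$ of $\delta$ now gives a column of $\Omega$ with entries $(c,y',y^{(d)},w^{(d)})$, which agrees with $\gamma'$ on $P(W_s)$. The list $(y^{(d)},w^{(d)})$ is isotropic and has kernel $W_s$. Lemma \ref{lem:deletion} shows that $\gamma'\in\Omega$.
\end{proof}

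Every column $\gamma\in\Omega$ of rigid type $s$ has a leading term. Indeed, let $a\in E_{ts}$ be its entry outside $I$, at the slot $\tau$. By Theorem \ref{thm:structure}, $t$ is rigid, and $a$ is invertible and preserves $I$. By \eqref{eq:norm}, $f_s-a^*a\in N(I)$. The other entries kill $W_s$, so $\gamma$ maps $P(W_s)$ isomorphically onto $\iota_\tau(P(W_t))$. Let $H\subset\Dc(I)$ be the set of these leading terms.

\begin{lemma}
The set $H$ is an admissible subgroupoid.
\end{lemma}
\begin{proof}
It contains the identities, which come from the $\iota_\sigma$. Substitution into the leading entry composes leading terms. If $h\in H$ is a morphism $s\to t$ with first component $a$, then $a^*\in M\setminus I$, so $H$ also contains a morphism $h':t\to s$. As $h'h$ has finite order, $h^{-1}\in H$.

Let $s$ be rigid and $u\in f_sI^2f_s$. Write $u=\sum_kx_k^*y_k$ with $x_k,y_k\in I_{t_ks}$, and let $x=(x_k)$, $y=(y_k)$. By Lemma \ref{lem:groupoid}(3), there are columns $\gamma$ and $\delta$ with entries $(f_s,x^{(d)})$ and $(f_s,y^{(d)})$, both with leading term $(f_s,\id)$ at one slot $\sigma$. We place the first copies of $x_k$ and $y_k$ in a common slot for each $k$, and all other copies in distinct slots. By Lemma \ref{lem:replacement} applied to $\iota_\sigma$, both columns lie in $\Omega$.

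Write $\gamma=U\cdot\iota_\sigma$ with $U\in\Cc$. Then $U^{-1}\cdot\delta$ has the entry $f_s+u$ at $\sigma$, and it agrees with $U^{-1}\cdot\gamma=\iota_\sigma$ on $P(W_s)$. Hence $(f_s+u,\id)\in H$.
\end{proof}

By Theorem \ref{thm:structure}\eqref{s:shape}, every column of $\Omega$ is an $(I,H)$-column. Conversely, let $\gamma'$ be an $(I,H)$-column of type $s$. If $s$ is mixing, then $W_s=0$, and we apply Lemma \ref{lem:replacement} with $\gamma=\iota_\sigma$ and $c$ empty. If $s$ is rigid, we apply it with a column $\gamma\in\Omega$ that has the same leading term at the same slot. In both cases $\gamma'\in\Omega$. Lemma \ref{lem:reduction} gives $\Cc=\Cc_F(I,H)$. With Propositions \ref{prop:isclass} and \ref{prop:realize}, this proves Theorem \ref{thm:main}, given Theorem \ref{thm:structure}.\qed

\begin{proof}[Proof of Corollary \ref{cor:finite}]
There are finitely many triples $(F,I,H)$. A gate on $n$ sites is specified by an array of size proportional to $n^2$, and Definition \ref{def:CIH} can be checked in time $O(n)$ for each column. It remains to test whether every class that contains the given gates also contains the target.
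\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:isclass} also works if the ancilla ends in another state $\psi'$ independent of $\phi$. The classification is therefore unchanged under this looser rule, as was shown for qubits in \cite{GS22}.
\end{remark}

\section{Proof of the structure Theorem \ref{thm:structure}}

Let $F$ be a maximal frame adapted to $\Cc$. For $w\in E_{ts}$, we write $w\in I$ to mean $w\in I_{ts}$. Note that $I_{ts}\subset M$.

\subsection{Excluding idempotents}

The maximality of $F$ is used only in the next lemma.

\begin{lemma}\label{lem:dichotomy}
If $a\in M\cap E_{ts}$, then either $a$ is invertible or $a^*a$ is nilpotent.
\end{lemma}
\begin{proof}
Some positive power $\varepsilon$ of $a^*a$ is idempotent. It is self-adjoint and lies in $M$. Put $\varepsilon'=f_s-\varepsilon$. By Lemma \ref{lem:extraction}, some column of $\Omega$ has entries $(\varepsilon',\varepsilon,y)$, and $y$ is isotropic by \eqref{eq:norm}. Deleting $y$ gives $\gamma\in\Omega$ with entries $\varepsilon'$ and $\varepsilon$, at slots $\sigma$ and $\tau$ of type $s$.

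Let $\gamma_0$ be the column equal to $\iota_\sigma$ on $P(\varepsilon'V)$ and to $\iota_\tau$ on $P(\varepsilon V)$. Then $\gamma=\chi\gamma_0$ for a character $\chi$ of $V_s$. Substituting $\gamma$ into both entries of $\chi^k\gamma_0$ gives $\chi^{k+1}\gamma_0$, up to a permutation of slots. Since $\chi^d=1$, we get $\gamma_0\in\Omega$.

Suppose that $\varepsilon$ and $\varepsilon'$ are both nonzero. The gate that exchanges the $\varepsilon$-parts of $\sigma$ and $\tau$ has the columns $\gamma_0$, $(\sigma\ \tau)\cdot\gamma_0$, and $\iota_\rho$ for $\rho\ne\sigma,\tau$. It lies in $\Cc$ by Lemma \ref{lem:reduction}. Its product with $(\sigma\ \tau)$ exchanges the $\varepsilon'$-parts. Replacing $f_s$ by $\varepsilon$ and $\varepsilon'$ thus gives an adapted frame, contrary to maximality.

So either $\varepsilon=0$ and $a^*a$ is nilpotent, or $\varepsilon=f_s$. In the second case, $a$ is injective on $V_s$ and $aa^*$ is not nilpotent. The same argument for $a^*$ then shows that a power of $aa^*$ equals $f_t$, so $a$ is surjective.
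\end{proof}

\subsection{Entries that belong to the level}

\begin{lemma}\label{lem:inI}\leavevmode
\begin{enumerate}
\item If one entry of a column of $\Omega$ is invertible, then all the other entries lie in $I$.
\item Every element of $M$ that is not invertible lies in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the entries be $(a,b,\dots)$, with $a\in E_{ts}$ invertible. Since $a^{-1}\in M$, a substitution into $a$ gives a column with entries $(f_s,b,y)$. Substituting this column $d-1$ times into the entry $f_s$ gives $(f_s,b^{(d)},y^{(d)})$. We then delete $y^{(d)}$.

(2) If $a\in M\cap E_{ts}$ is not invertible, then $f_s-a^*a$ is invertible by Lemma \ref{lem:dichotomy}. Apply (1) to the column given by Lemma \ref{lem:extraction}.
\end{proof}

\subsection{The ring structure}

\begin{lemma}\label{lem:ring}
Each $I_{ts}$ is an additive group. We have $I^*=I$, and every element of $M$ preserves $I$.
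\end{lemma}
\begin{proof}
Let $w,w'\in I_{ts}$. Choose distinct slots $\sigma,\rho$ of type $s$ and $\tau_1,\dots,\tau_d$ of type $t$. Put $j=e_{\tau_1}+\dots+e_{\tau_d}$, so that $j^*j=0$. There are columns $\gamma,\delta\in\Omega$ inducing the maps
\[c=e_\rho+jw,\qquad c'=e_\sigma+jw'.\]
We have $(e_\sigma-c)^*c'=f_s$. By \eqref{eq:tableau}, $X(\sigma,\gamma)\cdot\delta$ induces $c'-(e_\sigma-c)=e_\rho+j(w+w')$. Thus $w+w'\in I_{ts}$. Being finite and containing $0$, the set $I_{ts}$ is a group.

Let $w\in I_{ts}$ and $a\in M\cap E_{rt}$. A substitution into one entry $w$ of $(f_s,w^{(d)})$ gives a column with entries $(f_s,aw,\dots)$. By Lemma \ref{lem:inI}(1), $aw\in I$.

Next, $w^*\in M$. If $w^*$ is not invertible, it lies in $I$ by Lemma \ref{lem:inI}(2). Otherwise $f_s=w^{-1}w\in I$, so some column of $\Omega$ has entries $f_s^{(d+1)}$. Substituting it into an entry $w^*$ gives a column with several invertible entries equal to $w^*$, and $w^*\in I$ by Lemma \ref{lem:inI}(1). Thus $I^*=I$. Finally, $Ia=(a^*I)^*\subset I$ for $a\in M$.
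\end{proof}

\subsection{Conclusion}

Since $M$ contains the $I_{ts}$ and the $f_s$, Lemma \ref{lem:ring} shows that $I$ is a subring with $f_sI\subset I$. Suppose that $f_s\notin I$. Then $I_{ss}$ has no invertible element, so $w^*w$ is nilpotent for all $w\in I_{ss}$ by Lemma \ref{lem:dichotomy}. If the finite ring $I_{ss}$ had an element that is not nilpotent, its quotient by the radical would be a nonzero semisimple ring. The identity of that quotient is fixed by the involution, so $w^*w$ would not be nilpotent for a lift $w$ of it. Hence $s$ is rigid, and \eqref{s:level} follows.

If $s$ is mixing, an entry $a=af_s$ of a column of $\Omega$ of type $s$ lies in $I$. If $s$ is rigid, such a column has an entry $a\in E_{ts}$ outside $I$, by \eqref{eq:norm}. By Lemma \ref{lem:inI}, $a$ is invertible and the other entries lie in $I$. The type $t$ is rigid, since otherwise $a=f_ta\in I$. This proves \eqref{s:shape}.

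Finally, let $x=(x_k)$ be as in \eqref{s:iso}. Substituting the columns with entries $(f_s,x_k^{(d)})$ successively into the entry $f_s$ gives $(f_s,x^{(d)})$. Deleting the isotropic list $x^{(d-1)}$ leaves $(f_s,x)$.\qed

\section{The case of qudits}

We now take $A=\Z/d$ and prove Theorem \ref{thm:qudits} and Corollary \ref{cor:prime}.

\subsection{Uniqueness of the frame}

A self-adjoint idempotent $f\in E$ satisfies $f=f^*f=\det f$, so it is a scalar. Frames therefore correspond to factorizations $d=\prod_sd_s$ into pairwise coprime integers, and $E_{ts}=0$ for $s\neq t$. By Theorem \ref{thm:main}, the classes are the products of classes $\Uc(R)$ and $\Mc(I,H)$. A unital subring $R$ contains the scalar idempotents, so $\Uc(R)$ splits further into factors of prime power dimension. This gives the existence in Theorem \ref{thm:qudits}\eqref{q:product}.

Consider such a product, with frame $(f_s)$, and a scalar idempotent $\varepsilon$. The gate that exchanges the $\varepsilon$-parts of two sites has columns with entries $(f_s(1-\varepsilon),f_s\varepsilon)$. It lies in the class if and only if $f_s\varepsilon\in\{0,f_s\}$ for all $s$. Indeed, this condition is automatic when $d_s$ is a prime power, and a column of rigid type needs an invertible entry. Hence $(f_s)$ is the unique maximal adapted frame. Uniqueness now follows from Theorem \ref{thm:main}.

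\subsection{Generators on six sites}

We prove Theorem \ref{thm:qudits}\eqref{q:six}. Transpositions of slots act on two sites, so the factors of the product can be treated separately. We may thus assume that $\Cc$ is $\Mc(I,H)$, or $\Uc(R)$ with $d$ a power of a prime $p$.

Let $\Cc'\subset\Cc$ be generated by the gates of $\Cc$ on at most six sites. Only the trivial frame is adapted to $\Cc'$. Let $I'$ be its level, which is contained in that of $\Cc$. By Lemma \ref{lem:reduction}(1), every column of $\Cc$ with at most five nonzero entries is a column of $\Cc'$. Recall that every element of $\Z/d$ is a sum of four squares.

Suppose first that $\Cc=\Mc(I,H)$. For $w\in I$, the scalar $\nu=\det w\in I^2$ is nilpotent. The map $\mu\mapsto\mu-\nu\mu^2$ is then injective on $\Z/d$, so we can choose $\mu$ with $\mu-\nu\mu^2=1$. Since $(1-2\nu\mu)^2+4\nu=1$, some column of $\Cc$ has entries
\[(1-2\nu\mu,w,w,w,w).\]
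Hence $w\in I'$, and $I'=I$.

The group $N(I)$ is generated by a single $\det w$: in each primary component of $I$, choose an element whose determinant has least valuation, and add these elements. For $(a,\alpha)\in H$, we can therefore write $1-\det a=(k_1^2+\dots+k_4^2)\det w$. Then $(a,\alpha)$ is the leading term of a column with entries $(a,k_1w,\dots,k_4w)$. Thus $\Cc'=\Cc$.

Suppose now that $\Cc=\Uc(R)$. If $p$ is odd, write $-1=k_1^2+k_2^2$ in $\Z/d$ and use a column with entries $(1,1,k_1,k_2)$. If $p=2$, use a gate with tableau $1-\frac13J$, where $J$ is the $6\times6$ matrix of ones; this tableau is self-adjoint with square $1$. In both cases $\Cc'$ has a column with two invertible entries, so $1\in I'$. Every $w\in R$ occurs in a column $(w,k_1,\dots,k_4)$ with $\sum k_i^2=1-\det w$. Hence $I'=R$ and $\Cc'=\Cc$.

For optimality, it suffices by taking products to treat $d=2^e$ with $e\ge3$. Let $R=\Z/d$ be the ring of scalars. If at most five squares have sum $1$ modulo $8$, then exactly one of them is odd. So the gates of $\Uc(R)$ on at most five sites lie in $\Mc(2R,\Dc(2R))$, which is a proper subclass of $\Uc(R)$.

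\subsection{The generation criterion}

We prove Theorem \ref{thm:qudits}\eqref{q:univ}. If the first condition fails, the gates lie in $\Uc(R)$ for some $R\ne E$. If the second fails, they lie in $\Mc(pE,\Dc(pE))$.

Suppose that both hold. If the gates generated $\Mc(I,H)$, the image of $I$ would be a nonzero ideal of $M_2(\F_p)$ consisting of nilpotent elements, which is impossible. They thus generate $\Uc(R)$ with $R+pE=E$. Hence $R=E$.

\subsection{Prime dimension}

Let $d=p$. If two nonzero nilpotent elements of $M_2(\F_p)$ have different kernels, their product is not nilpotent. The subrings of nilpotent matrices are therefore $0$ and
\[I_L=\{w: wV\subset L,\ wL=0\},\]
for $L$ a line. We have $\Dc(0)=\Cl_1$, which gives the first family of Corollary \ref{cor:prime}.

For a line $L$, we have $I_L^*=I_L$ and $I_L^2=N(I_L)=0$, and the common kernel of $I_L$ is $L$. So $\Dc(I_L)$ is the stabilizer of $L$ in $\Cl_1$ modulo the Pauli gates of $L$. The gate $\CZ_L$ has a nonzero entry in $I_L$, and its leading terms are $(1,\id)$. Together with the preimage $K\le\Cl_1$ of $H$, it thus generates a subclass of $\Mc(I_L,H)$ with the same level and the same leading terms. This gives the second family.

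The unital subrings of $M_2(\F_p)$ are $\F_p$, the $p^2+p+1$ planes containing $1$, the $p+1$ stabilizers of a line, and $M_2(\F_p)$. This gives the third family.

For $p=2$, the group $\Cl_1\cong\mathfrak S_4$ has $30$ subgroups, and each of the three groups $\Dc(I_L)\cong(\Z/2)^2$ has $5$.

For $p=3$, we have $\Cl_1\cong V\rtimes\SL_2(\F_3)$. Let $G\le\SL_2(\F_3)$, and let $W\le V$ be $G$-stable. The subgroups of $\Cl_1$ with image $G$ that meet $V$ in $W$ correspond to the cocycles $G\to V/W$. There is one cocycle if $G=1$, and there are $|V/W|$ otherwise. Indeed, either $-1\in G$ and $H^0$, $H^1$ vanish, or $G$ has order $3$ and its norm map is zero. Summing over $W$ gives Table \ref{table:qutrit}, for a total of $182$ subgroups.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
$G$&$1$&$C_2$&$C_3$&$C_4$&$C_6$&$Q_8$&$\SL_2(\F_3)$\\ \hline
Number of such $G$&1&1&4&3&4&1&1\\
Subgroups above each $G$&6&22&13&10&13&10&10
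\end{tabular}
\medskip
\caption{Subgroups of the one-qutrit Clifford group, by their image $G$.}
\label{table:qutrit}
\end{table}

For a given line $L$, the second family has $G\in\{1,C_2,C_3,C_6\}$ and $W\in\{L,V\}$. This gives $2+4+4+4=14$ classes for each of the four lines. In total there are $182+56+19=257$ classes.\qed

\begin{thebibliography}{MHDT24}
\small

\bibitem[AGS17]{AGS17}
S. Aaronson, D. Grier and L. Schaeffer, \emph{The classification of reversible bit operations}, Innovations in Theoretical Computer Science (ITCS 2017); arXiv:1504.05155.

\bibitem[Bas64]{Bas64}
H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[BKS16]{BKS16}
T. Boykett, J. Kari and V. Salo, \emph{Finite generating sets for reversible gate sets under general conservation laws}, arXiv:1611.01523.

\bibitem[BV14]{BV14}
J. Bermejo-Vega and M. Van den Nest, \emph{Classical simulations of Abelian-group normalizer circuits with intermediate measurements}, Quantum Inf. Comput. \textbf{14} (2014); arXiv:1210.3637.

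\bibitem[DB25]{DB25}
S. Dasu and S. Burton, \emph{A classification of transversal Clifford gates for qubit stabilizer codes}, arXiv:2507.10519.

\bibitem[GS22]{GS22}
D. Grier and L. Schaeffer, \emph{The classification of Clifford gates over qubits}, Quantum \textbf{6} (2022), 734.

\bibitem[Gu16]{Gu16}
Y. Gu, \emph{Some results on reversible gate classes over non-binary alphabets}, arXiv:1606.00804.

\bibitem[HDD05]{HDD05}
E. Hostens, J. Dehaene and B. De Moor, \emph{Stabilizer states and Clifford operations for systems of arbitrary dimensions and modular arithmetic}, Phys. Rev. A \textbf{71} (2005), 042315.

\bibitem[MHDT24]{MHDT24}
M. Moses, J. Horecki, K. Deka and J. Tulowiecki, \emph{Clifford circuits over non-cyclic abelian groups}, arXiv:2402.13994.

\bibitem[Rai99]{Rai99}
E. M. Rains, \emph{Nonbinary quantum codes}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1827--1832.

\end{thebibliography}

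\end{document}
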